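# Monoidal model categories of dg categories with the strict tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field, Tabuada modelled the Morita homotopy theory of dg categories by localization pairs and showed that their tensor product and internal Hom can be derived. We show that, over every commutative ring, simplicial localization pairs and simplicial dg categories form symmetric monoidal model categories for the strict tensor product. The same holds for categories enriched in a wide class of model categories. We also show that localization pairs themselves carry no monoidal model structure with Tabuada's weak equivalences.

## 1. Introduction

Let $k$ be a commutative ring. The category $\mathsf{dgcat}$ of small dg categories over $k$ is closed symmetric monoidal, with internal Hom $\mathrm{Fun}_{dg}$. It has model structures for the quasi-equivalences [T1] and for the Morita equivalences [T2]. Toën [To] pointed out that the pushout-product axiom fails, and he constructed the internal Hom of the homotopy category by other means. The problem taken up in [T3] is to find a model in which the strict tensor product and the strict internal Hom can be derived.

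A *localization pair* $A=(A_0\subset A_1)$ is a small dg category with a full dg subcategory, whose objects we call *marked*. Localization pairs form a closed symmetric monoidal category $\mathsf{Lp}$. The pair $A\otimes B$ is $A_1\otimes B_1$, with $(a,b)$ marked when $a$ or $b$ is. The internal Hom is the full subcategory of $\mathrm{Fun}_{dg}(A_1,B_1)$ on the functors preserving marked objects, and a functor is marked when all its values are. We put $\iota B=(\emptyset\subset B)$.

### Known results

* **Tabuada [T3].** If $k$ is a field, $\mathsf{Lp}$ has a model structure for which $\iota$ is a left Quillen equivalence from the Morita model structure. Its tensor product and internal Hom have derived functors, the latter by means of a special resolution. The pushout-product axiom is not obtained.
* **Holstein–Lazarev [HL].** If $k$ is a field, pointed curved coalgebras form a monoidal model category that is Quillen equivalent to $\mathsf{dgcat}$ and over which $\mathsf{dgcat}$ is enriched. There is a Morita version. Their formula for the derived internal Hom extends to principal ideal domains.
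* **Canonaco–Ornaghi–Stellari [COS].** Over any $k$, the derived internal Hom is a category of $A_\infty$-functors. This does not give a monoidal model structure.
* **Nikolaus–Sagave [NS]**, see also Arakawa [Ar]. Every presentably symmetric monoidal ∞-category has some symmetric monoidal model. These models are built from the ∞-category, and are not constructed as extensions of $(\mathsf{dgcat},\otimes,\mathrm{Fun}_{dg})$ or of $\mathsf{Lp}$.

### New results

Fix a functorial semi-free resolution $\tilde B\to B$ of dg categories that is the identity on objects. The small object argument provides one. For a pair $A$, let $\tilde A$ be $\tilde A_1$ with the same marked objects. Let $qA=\tilde A_1/\tilde A_0$ be Drinfeld's quotient [Dr], which freely adjoins a morphism $h_x$ with $dh_x=1_x$ for each marked $x$.

A map $f$ of pairs is a *$Q$-equivalence* if $qf$ is a Morita equivalence. Over a field, $qA\to A_1/A_0$ is a quasi-equivalence, so these are exactly the weak equivalences of [T3].

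We consider three categories with weak equivalences $(M,w)$:

* **(a)** $\mathsf{dgcat}$ with the quasi-equivalences;
* **(b)** $\mathsf{dgcat}$ with the Morita equivalences;
* **(c)** $\mathsf{Lp}$ with the $Q$-equivalences.

Write $[-,-]$ for the strict internal Hom and $E\colon M\to\mathcal C=M[w^{-1}]$ for the ∞-categorical localization. Let $sM$ be the category of simplicial objects, with the levelwise tensor product, and let $c\colon M\to sM$ be the constant functor. Put
$$\|X\|=\operatorname*{colim}_{[n]\in\Delta^{op}}EX_n .$$
For a simplicial set $K$ and $U\in M$, put $(K\cdot U)_n=\coprod_{K_n}U$.

A dg category or pair is *$k$-flat* if its Hom complexes are K-flat. It is *finite cell* if its underlying dg category is semi-free on finitely many objects and morphisms. Let $T_{\rm fin}$ consist of the objects whose underlying dg category is a finite tensor product of finite cell ones.

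**Theorem A.** *Let $k$ be any commutative ring and let $(M,w)$ be as in (a), (b) or (c). Let $T\supset T_{\rm fin}$ be an essentially small full subcategory of $k$-flat objects that is closed under $\otimes$.*

1. *There is a model structure on $sM$ whose weak equivalences are the maps inverted by $\|-\|$ and whose generating cofibrations are the maps $\partial\Delta^n\cdot U\to\Delta^n\cdot U$ with $U\in T$. It is combinatorial, left proper and simplicial. It satisfies the pushout-product axiom and the monoid axiom, and its unit is cofibrant.*
2. *The full embedding $c$ preserves limits, colimits, tensor products and internal Homs. It preserves and reflects weak equivalences, and it induces an equivalence of symmetric monoidal ∞-categories.*
3. *For $U\in T$ and fibrant $Y$, the derived internal Hom is computed by strict functor categories:*
$$\mathbb R\mathrm{Hom}(EU,\|Y\|)\simeq\|[U,Y_\bullet]\|.$$

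Proposition 2.3 characterizes the fibrant objects, and Proposition 3.1 constructs explicit ones. Over a field, $T$ may be chosen to contain any given set of dg categories, and these then need no resolution.

Theorem A strengthens [T3] in two ways: it gives the full monoidal model axioms, and it allows any ground ring. The next theorem shows that Tabuada's theorem admits neither improvement within $\mathsf{Lp}$.

**Theorem B.**

1. *Let $k$ be a field. In each of the cases (a), (b), (c), no model structure on $M$ with weak equivalences $w$ satisfies the pushout-product axiom, whatever its cofibrations.*
2. *Suppose some $k$-module is not flat, for example $k=\mathbb Z$. Then $\mathsf{Lp}$ has no model structure whose weak equivalences are the $Q$-equivalences and for which $\iota$ preserves cofibrations.*

Call a symmetric monoidal model category *good* if:

* it is combinatorial and left proper, and satisfies the monoid axiom;
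* its unit and the domains of its generating cofibrations are cofibrant;
* its weak equivalences are stable under filtered colimits and under tensoring with cofibrant objects.

Chain complexes, simplicial sets and symmetric spectra are good.

**Theorem C.** *Let $V$ be good, and let $M=\mathrm{Cat}(V)$ with the Dwyer–Kan equivalences. The conclusions of Theorem A hold for a suitable $T$, which may be chosen to contain any given set of $V$-categories with cofibrant Hom objects. The model category $s\mathrm{Cat}(V)$ is again good, so the construction can be iterated.*

The bare existence of some monoidal model is due to [NS]. What is new is that the given strict tensor product and functor categories, extended to simplicial objects, are such a model, and that they are not one without an extension. Our comparison with $\mathsf{dgcat}$ is through $c$. It yields a zigzag of Quillen equivalences ([Du2], [HTT, A.3.7.7]), rather than a single one as in [HL].

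**Method.** Coproducts of dg categories are always homotopy coproducts, and $\otimes$ distributes over them. We therefore use only cofibrations that are, up to retract, levelwise coproduct inclusions. Cofibrations of this shape go back to Quillen [Qu, II.4]; compare also Horel [Ho]. The weak equivalences, and the idea behind Lemma 2.1, come from Dugger [Du1, Du2]. Theorem B(1) is an obstruction of Eckmann–Hilton type, similar in spirit to [BG].

## 2. A general theorem

Let $M$ be a locally presentable closed symmetric monoidal category. Let $w$ be a class of maps that contains the isomorphisms and satisfies two-out-of-three. We keep the notation $E$, $\mathcal C$, $c$, $\|-\|$, and we form localizations and nerves of large categories in a larger universe. We make three assumptions.

**(H1)** There are a combinatorial model category $M'$ and functors $M\rightleftarrows M'$ preserving weak equivalences, whose two composites are linked to the identities by zigzags of natural weak equivalences.

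It follows that $\mathcal C$ is presentable and that $w$ is the class of maps inverted by $E$. Moreover, $sM\to\mathrm{Fun}(\Delta^{op},\mathcal C)$ is the localization at the levelwise weak equivalences, and every morphism of its target is equivalent to the image of a morphism of $sM$. These facts hold for $M'$ by [HA, 1.3.4.22 and 1.3.4.25], and they transfer along the given functors.

**(H2)** $E$ preserves finite coproducts and filtered colimits, hence all coproducts.

Call $U\in M$ *flat* if $U\otimes-$ preserves $w$ and the induced functor $U\otimes^L-\colon\mathcal C\to\mathcal C$ preserves colimits. The unit is flat. Flat objects are closed under tensor products and retracts. By (H2), they are also closed under coproducts and filtered colimits.

**(H3)** There are a functor $P\colon M\to M$, a natural weak equivalence $P\to\mathrm{id}$, a regular cardinal $\kappa$, and an essentially small full subcategory $T_0$ of flat $\kappa$-presentable objects, such that every $PA$ is a $\kappa$-filtered colimit of objects of $T_0$.

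In particular, $PA$ is flat. So $\mathcal C$ is also the localization of the full subcategory $M^\flat$ of flat objects. This makes $\mathcal C$ a symmetric monoidal ∞-category [HA, 4.1.7.4], under the derived tensor product.

Fix an essentially small full subcategory $T\subset M^\flat$ that contains $T_0$ and the unit and is closed under $\otimes$.

**Lemma 2.1.** *The functor $E$ is the left Kan extension of its restriction to $T$. That is, $\operatorname{colim}_{(U\to A)\in T/A}EU\to EA$ is an equivalence for all $A\in M$.*

*Proof.* Let $M_0\subset M$ be the full subcategory of $\kappa$-filtered colimits of objects of $T_0$.

Let $A=\operatorname{colim}_{j\in J}U_j$ be such a colimit. The functor $J\to T_0/A$ is cofinal. Indeed, for $U\to A$ in $T_0/A$, the category of its factorizations through the $U_j$ is filtered, since $U$ is $\kappa$-presentable. By (H2), $E|_{M_0}$ is therefore left Kan extended from $T_0$.

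Now let $A$ be arbitrary. Consider the inclusion $M_0/A\to M/A$ and the functor in the other direction that sends $B\to A$ to $PB\to B\to A$. Both composites map to the identity by natural weak equivalences. So the inclusion induces an equivalence
$$(M_0/A)[w^{-1}]\simeq(M/A)[w^{-1}].$$
The diagram $E\colon M/A\to\mathcal C_{/EA}$ factors through this localization, and localization functors are cofinal [Ci, 7.1.10]. Hence
$$\operatorname*{colim}_{M_0/A}E\simeq\operatorname*{colim}_{M/A}E=EA .$$
Thus $E$ is left Kan extended from $M_0$. By transitivity of Kan extensions [HTT, 4.3.2.8], it is left Kan extended from $T_0$, and then also from $T\supset T_0$. ∎

Let $\mathcal P(T)$ be the ∞-category of presheaves of spaces on $T$. Let $\Phi\colon\mathcal P(T)\to\mathcal C$ be the colimit-preserving extension of $E|_T$. Its right adjoint is given by $\Psi C=\mathrm{Map}(E-,C)$.

For $X\in sM$, let $\nu X\in\mathcal P(T)$ be the presheaf sending $U$ to the simplicial set $M(U,X_\bullet)$. It is the colimit of the discrete presheaves $M(-,X_n)$. Lemma 2.1 says that $\Phi M(-,A)\simeq EA$ naturally in $A$. So there is a natural equivalence
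$$\Phi\nu X\simeq\|X\|.\tag{1}$$

**Theorem 2.2.** *Under (H1)–(H3), conclusions 1–3 of Theorem A hold for $M$ and $T$. Moreover, the weak equivalences of $sM$ are stable under filtered colimits and under tensoring with cofibrant objects.*

*Proof.* Let $W$ be the class of maps inverted by $\|-\|$, and let $I$ be the proposed set of generating cofibrations.

**Step 1: pushouts.** Call $f\colon X\to Y$ *split* if each $f_n$ is a retract, under $X_n$, of a coproduct inclusion $X_n\to X_n\amalg Z_n$. Split maps are stable under pushout and under tensoring with any object. Relative $I$-cell complexes are levelwise coproduct inclusions, so every $I$-cofibration is split.

By (H2), $E$ preserves pushouts along coproduct inclusions. A retract of a pushout square is a pushout square. Hence $\|-\|$ preserves pushouts along split maps. It also preserves filtered colimits, by (H2).

**Step 2: the model structure.** We use Lurie's form of Smith's theorem [HTT, A.2.6.13 in the printed edition]. In a locally presentable category, $I$ and $W$ determine a left proper combinatorial model structure provided that:

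* (i) $W$ contains the isomorphisms, satisfies two-out-of-three, is closed under filtered colimits, and is generated under filtered colimits by a set;
* (ii) $W$ is stable under pushout along pushouts of maps in $I$;
* (iii) every map with the right lifting property against $I$ lies in $W$.

The functor $\|-\|$ is a functor between presentable ∞-categories that preserves filtered colimits. So $W$ is closed under filtered colimits and is accessible [HTT, 5.4.6.6], which gives (i). Step 1 gives (ii).

For (iii), note that $sM(K\cdot U,X)=\mathrm{sSet}(K,M(U,X_\bullet))$. If $f$ has the lifting property, then $M(U,f_\bullet)$ is a trivial Kan fibration for all $U\in T$. So $\nu f$ is an equivalence, and $f\in W$ by (1).

**Step 3: levelwise flat objects.** Suppose every $Z_m$ is flat, and let $f\in W$. The diagonal of $\Delta^{op}$ is cofinal, so
$$\|Z\otimes f\|\simeq\operatorname*{colim}_m\|cZ_m\otimes f\| .$$
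Each $\|cZ_m\otimes f\|\simeq Z_m\otimes^L\|f\|$ is an equivalence. Thus $Z\otimes-$ preserves $W$. This applies to every cofibrant $Z$, since its levels are retracts of coproducts of objects of $T$.

**Step 4: the basic square.** We claim that, for every cofibration $i\colon X\to Y$ and every $p\colon Z\to Z'$ in $W$, the square
$$\begin{array}{ccc}\|X\otimes Z\|&\longrightarrow&\|Y\otimes Z\|\\ \downarrow&&\downarrow\\ \|X\otimes Z'\|&\longrightarrow&\|Y\otimes Z'\|\end{array}\tag{2}$$
is a pushout.

Fix $p$. If $i\in I$, both vertical maps are equivalences by Step 3. The class of cofibrations $i$ for which (2) is a pushout is closed under cobase change, by Step 1 and the pasting law. It is closed under transfinite composition, because $\|-\|$ preserves filtered colimits. It is also closed under retracts. This proves the claim.

**Step 5: the monoidal axioms.** The pushout-product of two maps of $I$ has the form
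$$\partial(\Delta^m\times\Delta^n)\cdot(U\otimes U')\longrightarrow(\Delta^m\times\Delta^n)\cdot(U\otimes U').$$
This is a cofibration, since $U\otimes U'\in T$. Hence the pushout-product of any two cofibrations is a cofibration. By (2) and Step 1, the pushout-product of a cofibration with any map in $W$ lies in $W$. This proves the pushout-product axiom. The unit $\Delta^0\cdot\mathbf 1$ is cofibrant.

Let $i$ be a trivial cofibration and $Z'$ any object. Choose a cofibrant replacement $p\colon Z\to Z'$. Then $i\otimes Z\in W$ by Step 3, so $i\otimes Z'\in W$ by (2). The map $i\otimes Z'$ is split, so its pushouts lie in $W$. Transfinite composites of such pushouts lie in $W$ by (i). This is the monoid axiom.

The functor $K\mapsto K\cdot\mathbf 1$ is a strong monoidal left adjoint and preserves cofibrations. It preserves weak equivalences, since $\|K\cdot\mathbf 1\|\simeq K\otimes E\mathbf 1$. So the model structure is simplicial.

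**Step 6: comparison.** Since $\Delta^{op}$ is weakly contractible, $\operatorname{colim}\colon\mathrm{Fun}(\Delta^{op},\mathcal C)\to\mathcal C$ has a fully faithful right adjoint and is thus a localization. By the consequences of (H1), $\|-\|$ induces an equivalence $sM[W^{-1}]\simeq\mathcal C$. Since $\|cA\|\simeq EA$, the functor $c$ preserves and reflects weak equivalences and induces the inverse equivalence.

Consider the strong symmetric monoidal functors
$$M^\flat\xrightarrow{\ c\ }s(M^\flat)\hookleftarrow(sM)^{\rm cof}.$$
In all three categories $\otimes$ preserves weak equivalences, by Step 3. All three localize to $\mathcal C$, as one sees using $P$ and cofibrant replacement. So both functors induce equivalences of symmetric monoidal ∞-categories.

Finally, limits and colimits in $sM$ are levelwise, and the right adjoint of $cU\otimes-$ is $Y\mapsto[U,Y_\bullet]$. So $c$ preserves limits, colimits and internal Homs. Conclusion 3 follows because $cU$ is cofibrant for $U\in T$. ∎

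Call $Y\in sM$ *local* if $\nu Y\simeq\Psi C$ for some $C\in\mathcal C$.

**Proposition 2.3.** *An object $Y$ is fibrant if and only if it is local and $M(U,Y_\bullet)$ is a Kan complex for every $U\in T$. If $\nu Y\simeq\Psi C$, then $\|Y\|\simeq C$, and $\|[U,Y_\bullet]\|\simeq\mathbb R\mathrm{Hom}(EU,C)$ for all $U\in T$.*

*Proof.* The simplicial set $M(U,Y_\bullet)$ is the simplicial mapping space from the cofibrant object $cU$ to $Y$. For fibrant $Y$ it is therefore a Kan complex, and $\nu Y\simeq\Psi\|Y\|$ naturally in $Y$.

Since $\mathcal C$ is the localization of the category of fibrant objects, (1) now gives $\Phi\Psi\simeq\mathrm{id}$. This forces the counit to be invertible: apply [Jo, A1.1.1] to the homotopy categories. So $\Psi$ is fully faithful, and $\nu Y\simeq\Psi C$ implies $\|Y\|\simeq C$.

Let $Y$ be local and let $j\colon Y\to Y'$ be a fibrant replacement. Then $\nu j$ is a map between objects in the image of $\Psi$, and $\Phi\nu j$ is invertible. So $\nu j$ is invertible.

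For $U,U'\in T$ we have $M(U',[U,j_\bullet])=M(U'\otimes U,j_\bullet)$. Hence $\nu[U,j_\bullet]$ is invertible, and $[U,j_\bullet]\in W$ by (1). This proves the formula for $\mathbb R\mathrm{Hom}$.

Suppose in addition that each $M(U,Y_\bullet)$ is a Kan complex. Put $Z=Y\times_{Y'}(Y')^{\Delta^1}$. Then $M(U,Z_\bullet)$ is the mapping path space of a weak equivalence between Kan complexes. So $Z\to Y'$ has the right lifting property against $I$. Thus $Z$ is fibrant, and so is its retract $Y$. ∎

**Corollary 2.4.** *Simplicial objects in strict monoids of $M$ form a model category that presents the ∞-category of associative algebras in $\mathcal C$.*

*Proof.* By [SS] and [HA, 4.1.8.4], strict monoids present associative algebras in any left proper combinatorial symmetric monoidal model category that satisfies the monoid axiom and has a cofibrant unit and generating cofibrations with cofibrant domains. Apply this to $sM$. ∎

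In particular, by the next section, every homotopy coherent monoidal dg category over $k$ is the realization of a simplicial strict monoidal dg category.

## 3. Proof of Theorem A

We verify (H1)–(H3), and we show that $k$-flat objects are flat. Theorem 2.2 then applies.

### Cases (a) and (b)

Hypothesis (H1) holds by [T1, T2]. The Morita model structure is a left Bousfield localization of the other one, so $\mathcal C_{(b)}$ is a reflective localization of $\mathcal C_{(a)}$.

Quasi-equivalences are stable under coproducts and filtered colimits. These colimits are therefore homotopy colimits, and $E$ preserves them [HA, 1.3.4.24]. This gives (H2) in case (a). Composing with the reflection gives it in case (b).

Let $U$ be $k$-flat. Then $U\otimes-$ preserves quasi-fully faithful functors. It also preserves essential surjectivity on $H^0$, and the property that the image generates the perfect modules. So it preserves both classes of weak equivalences. By [To, Theorem 6.1 and Corollary 6.5], the derived tensor product commutes with homotopy colimits. So $U$ is flat in case (a). Since $U\otimes^L-$ descends along the reflection, $U$ is also flat in case (b).

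For (H3), take $PB=\tilde B$ and $\kappa=\aleph_0$, and let $T_0$ consist of the finite cell dg categories. These are finitely presentable and $k$-flat. A semi-free dg category is the directed union of its finite cell subcategories.

### Case (c)

The category $\mathsf{Lp}$ is locally finitely presentable. Its colimits are computed on underlying dg categories, by marking the images of marked objects. In this subsection, $E\colon\mathsf{dgcat}\to\mathcal C$ denotes the Morita localization, and $E'=E\circ q$.

Let $k\langle h\rangle$ be the free dg algebra with $dh=1$. The quotient $qA$ is the pushout of
$$\tilde A_1\longleftarrow\coprod_{\mathrm{Ob}A_0}k\longrightarrow\coprod_{\mathrm{Ob}A_0}k\langle h\rangle .$$
All three objects are cofibrant and the right map is a cofibration, so this is a homotopy pushout. Also, $Ek\langle h\rangle$ is the zero object of $\mathcal C$. Hence, naturally in $A$,
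$$E'A\simeq\operatorname{cofib}\Big(\coprod_{\mathrm{Ob}A_0}Ek\to EA_1\Big).\tag{3}$$

By [To, Theorem 4.2], $\mathrm{Map}(Ek,C)$ is the space of perfect $C$-modules. The component of the zero module in this space is contractible. So (3) gives:

> **(4)** The map $\mathrm{Map}(E'A,C)\to\mathrm{Map}(EA_1,C)$ is the inclusion of the components consisting of maps that send all marked objects to zero.

Let $\bar qA$ be $qA$ with the objects of $A_0$ marked. By (4), the natural maps
$$A\leftarrow\tilde A\rightarrow\bar qA\leftarrow\iota qA$$
are $Q$-equivalences. Also, $q\iota B=\tilde B\to B$ is a quasi-equivalence. So $q$ and $\iota$ establish (H1), and $E'$ is the localization functor of $\mathsf{Lp}$.

The functors $A\mapsto A_1$ and $A\mapsto\mathrm{Ob}A_0$ preserve coproducts and filtered colimits. So (3) gives (H2).

Let $U$ be a $k$-flat pair. Apply (4) in each variable, using the internal Hom of $\mathcal C$. This shows that
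$$\mathrm{Map}(E'U\otimes E'A,C)\to\mathrm{Map}(EU_1\otimes EA_1,C)=\mathrm{Map}(E(U_1\otimes A_1),C)$$
is an inclusion of components. An object of the internal Hom is a bimodule, and it is zero exactly when it vanishes on the generating objects of the source. So the image consists of the maps that kill $(u,a)$ whenever $u$ or $a$ is marked.

By (4), this subfunctor is $\mathrm{Map}(E'(U\otimes A),C)$. The Yoneda lemma gives $E'(U\otimes A)\simeq E'U\otimes E'A$, naturally in $A$. Hence $U$ is flat.

Hypothesis (H3) holds as before, with $PA=\tilde A$ and the finite cell pairs. The resulting monoidal structure on $\mathcal C$ agrees with that of case (b), because $\iota$ is strong monoidal and preserves $k$-flatness. This proves Theorem A. ∎

### Explicit fibrant objects

Let $B$ be a dg category, assumed Morita fibrant in cases (b) and (c). Let $\lambda$ be an infinite cardinal bounding the sizes of $k$, of $B$ and of all $U\in T$. Call a module or bimodule *small* if each of its values has at most $\lambda$ elements.

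Let $B^\lambda$ be a skeleton of the dg category of small right $B$-modules that are quasi-isomorphic to representable modules. Let $N_nB$ be the dg category of strings of quasi-isomorphisms $X_0\to\dots\to X_n$ in $B^\lambda$, with strict natural transformations as morphisms. In case (c), mark the strings of acyclic modules. This defines $NB\in sM$.

For $Y\in sM$, put $(\mathrm{Ex}\,Y)_n=\lim_{\Delta^m\to\mathrm{sd}\Delta^n}Y_m$.

**Proposition 3.1.** *We have $\|NB\|\simeq EB$. For $U\in T$, the derived internal Hom from $U$ to $B$ is $\|[U,N_\bullet B]\|$. If $T=T_{\rm fin}$, then $\mathrm{Ex}^\infty NB$ is a fibrant replacement of $NB$.*

*Proof.* We show that $\nu NB\simeq\Psi EB$, first in cases (a) and (b). Let $R(U)$ be the category of right quasi-representable $U$-$B$-bimodules and quasi-isomorphisms. Then $M(U,N_\bullet B)$ is the nerve of a category equivalent to the full subcategory $R_\lambda(U)$ of small bimodules.

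Let $X\in R(U)$. Any set of at most $\lambda$ elements of $X$ lies in a small sub-bimodule whose inclusion is a quasi-isomorphism. To construct it, adjoin representatives of all cohomology classes. Then, countably many times, adjoin primitives of the cycles that bound in $X$. It follows that $R_\lambda(U)/X$ is filtered. By Quillen's Theorem A, $R_\lambda(U)\to R(U)$ induces a weak equivalence of nerves.

Let $\Gamma^\bullet U\to U$ be a functorial cosimplicial resolution. By [To, Theorem 4.2], the natural maps
$$\mathsf{dgcat}(\Gamma^\bullet U,B)\longrightarrow\operatorname{diag}\mathrm{Nerve}\,R(\Gamma^\bullet U)\longleftarrow\mathrm{Nerve}\,R(U)$$
are weak equivalences. Toën uses a cofibrant replacement of $U$, and bimodules that are cofibrant over $B$. The first difference is harmless because $U$ is $k$-flat, so restriction of bimodules along the replacement is a Quillen equivalence. The second is harmless by functorial cofibrant replacement of bimodules. The left term is $\mathrm{Map}(EU,EB)$, so $\nu NB\simeq\Psi EB$.

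In case (c), both presheaves are obtained by keeping the components on which the marked objects of $U$ are sent to zero, by (4).

Proposition 2.3 now gives the first two claims. The objects of $T_{\rm fin}$ are finitely presented, so for them $M(U,-)$ commutes with $\mathrm{Ex}^\infty$. Proposition 2.3 and (1) then give the last claim. ∎

## 4. Proof of Theorem C

By [Mu], $\mathrm{Cat}(V)$ has a combinatorial model structure with the Dwyer–Kan equivalences. Its cofibrant objects have cofibrant Hom objects, since the unit of $V$ is cofibrant. This gives (H1).

Dwyer–Kan equivalences are stable under coproducts. They are also stable under filtered colimits, because the Hom objects of such a colimit are filtered colimits of Hom objects, and each object comes from some stage. This gives (H2).

Let $U$ have cofibrant Hom objects. Since $V$ is good, $U\otimes-$ preserves Dwyer–Kan equivalences. Let $\mathcal V$ be the symmetric monoidal ∞-category underlying $V$. We use two published results.

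* Change of enrichment along $V^{\rm cof}\to\mathcal V$, followed by completion, identifies $\mathcal C$ with the ∞-category of $\mathcal V$-enriched ∞-categories [Ha, Theorem 1.1 and §5].
* Change of enrichment along a symmetric monoidal functor is symmetric monoidal, and so is completion. The tensor product of $\mathcal V$-enriched ∞-categories preserves colimits in each variable [GH, §§4.3 and 5.7].

Together they show that $U$ is flat.

For (H3), choose a cofibrant replacement functor $P$ and a regular cardinal $\kappa$ such that $M$ is locally $\kappa$-presentable and $P$ preserves $\kappa$-filtered colimits and $\kappa$-presentable objects [Du2, Proposition 2.3]. Let $T_0$ consist of the objects $PA$ with $A$ $\kappa$-presentable.

Let $T$ be the closure under $\otimes$ of $T_0$, the unit and the given set of $V$-categories. Theorem 2.2 applies, and its conclusions include all the conditions for $s\mathrm{Cat}(V)$ to be good. ∎

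## 5. Proof of Theorem B

### Part 1

Let $0$ be the terminal dg category. The functor $\iota$ is strong monoidal and identifies $\mathsf{dgcat}$ with the slice $\mathsf{Lp}/\iota 0$. A model structure as in case (c) would therefore induce one as in case (b). So it suffices to treat (a) and (b).

Suppose such a model structure exists, and write $\mathrm{Ho}$ for the homotopy category. Let $R=k[x]$, in degree $0$. Let $B$ be a cofibrant and fibrant dg category weakly equivalent to $R$, and put $F=\mathrm{Fun}_{dg}(B,B)$.

The functor $-\otimes B$ is left Quillen. It preserves all weak equivalences because $k$ is a field. So for every dg category $S$, the map
$$\mathrm{Ho}(S,F)\to\mathrm{Ho}(S\otimes B,B),\qquad\psi\mapsto\mathrm{ev}\circ(\psi\otimes B),\tag{5}$$
is a bijection.

Let $X$ be a cofibrant resolution of the $R$-bimodule $R$. Let $z$ be multiplication by $x$ on $X$. Let $\theta$ be a closed bimodule endomorphism of $X$ of degree $1$ that represents the extension
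$$0\to R\to k[x_1,x_2]/(x_1-x_2)^2\to R\to0 .$$
These give operators on the functor $-\otimes_RX\simeq\mathrm{id}$ of the derived category $D(R)$. On $R$, the operator $z$ is multiplication by $x$. On $k=R/x$, the operator $\theta$ is the class of $0\to k\to k[x]/x^2\to k\to0$, which is nonzero.

Let $S=k\langle z,\theta\rangle$ be the free graded algebra with zero differential. Then $X$ is a right quasi-representable $(S\otimes R)$-$R$-bimodule. It defines a morphism $S\otimes R\to R$ in $\mathrm{Ho}$ that restricts to the identity along $k\to S$. Transport this morphism to $B$, and let $\psi\colon S\to F$ correspond to it under (5). By the injectivity of (5) for the dg category $k$, the composite $k\to S\to F$ is given by the object $\mathrm{id}_B$.

So $\psi$ sends $z$ and $\theta$ to classes in $H^*\mathrm{End}_F(\mathrm{id}_B)$. Represent them by closed *strict* natural transformations $z'$ and $\theta'$ of $\mathrm{id}_B$. These act on every dg $B$-module, and they commute, in the graded sense, with all homogeneous module maps, closed or not. By the definition of $\psi$, their action on $D(B)\simeq D(R)$ is isomorphic to that of $z$ and $\theta$.

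Let $G$ be a cofibrant $B$-module corresponding to $R$. Then $C=\mathrm{Cone}(z'_G)$ corresponds to $k$, so $[\theta'_C]\neq0$.

On the other hand, $H^1\mathrm{End}(G)=\mathrm{Ext}^1_R(R,R)=0$, so $\theta'_G=dg$ for some $g$. Since $z'$ is strictly natural, $L(N)=\mathrm{Cone}(z'_N)$ defines a dg endofunctor $L$ of the category of $B$-modules. Hence
$$\theta'_C=L(\theta'_G)=d\,L(g).$$
This is a contradiction. ∎

### Part 2

Suppose such a model structure exists. The map
$$j\colon(k\subset k)\to(k\langle h\rangle\subset k\langle h\rangle)$$
is a pushout of $\iota(k\to k\langle h\rangle)$, so it is a cofibration. Both quotients are Morita equivalent to zero, so $j$ is a trivial cofibration.

Choose $k$-modules $K$ and $L$ with $\mathrm{Tor}_1^k(L,K)\ne0$. Let $A_1$ be the free $k$-linear category on objects $a,x,b$ with $A_1(a,x)=K$ and $A_1(x,b)=L$. Then $A_1(a,b)=L\otimes K$. Mark $x$, and let $A\to A'$ be the pushout of $j$ along $x$. It must be a $Q$-equivalence.

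In $A'$ the marked object is contractible, so $qA'$ is Morita equivalent to $A'_1$. The complex $A'_1(a,b)=L\otimes k\langle h\rangle\otimes K$ is contractible. Hence $H^*qA'(a,b)=0$.

By [Dr], $H^*qA(a,b)$ is computed in the quotient of $D(A_1)$ by the localizing subcategory generated by the representable module $\hat x$. Since $A_1(x,x)=k$, the cone of $L\otimes^L_k\hat x\to\hat b$ vanishes at $x$. This cone is therefore the localization of $\hat b$. Its value at $a$ is $\mathrm{Cone}(L\otimes^L_kK\to L\otimes K)$. Hence
$$H^{-2}qA(a,b)=\mathrm{Tor}_1^k(L,K)\neq0 .$$
So $qA\to qA'$ is not quasi-fully faithful, which is a contradiction. ∎
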